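\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\hh}{{\mathbf h}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\oo}{{\mathbf o}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\xx}{{\mathbf x}}
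\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\bz}{{\mathbf 0}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ep}{\epsilon}
\newcommand{\taum}{\tau_{\rm mix}}
\newcommand{\TV}[1]{\|#1\|_{TV}}

\begin{document}

\title{A short proof of cutoff for mean-field
Gibbs--Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mean-field Gibbs--Ornstein--Uhlenbeck (MFGOU) process is a Markov chain with
steps of size $1/n$ whose drift follows a smooth vector field. Jonasson showed
that, under a Lyapunov condition, its mixing time is
\[ \taum=\frac{1}{\lambda_1}n\log n+O(n), \]
where $\lambda_1$ is the least eigenvalue of the Jacobian of the field at its
zero. We give a short, elementary proof that treats lattice and continuous
state spaces together.

The proof has two ingredients. An explicit Lyapunov function that decays at the
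exact rate $\lambda_1$ locates the cutoff from both sides. A telescoping sum
then replaces the last steps of the chain by those of a random walk, which
turns second-moment bounds into a total variation bound. Two copies of the
chain never have to be made to meet.

We also show by examples that the original statement needs two amendments. One
concerns unbounded state spaces, and the other the starting points from which
the bound is attained.
\end{abstract}

\section{Introduction}

The magnetization under mean-field Glauber dynamics and the iterates of
stochastic gradient descent are both Markov chains that take small random steps
along a vector field. If the steps have size $1/n$ and the field has a single
attracting zero, such a chain settles at distance about $1/\sqrt n$ from that
zero, and one expects it to mix as soon as it gets there. For the Curie--Weiss
Ising and Potts models, cutoff was proved in \cite{LLP,Cuff}. Jonasson
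\cite{J} recently obtained a general theorem of this kind for a class of chains
that he named mean-field Gibbs--Ornstein--Uhlenbeck (MFGOU) processes. The
purpose of this paper is to give a simpler proof of his theorem.

\smallskip

We use the following conventions.
\begin{itemize}
\item Every estimate is asserted for all sufficiently large $n$, and dependence
on $n$ is usually left out of the notation.
\item The letter $Q$ stands for a finite constant, not always the same, that
depends neither on $n$ nor on time. The Euclidean norm is $|\cdot|$.
\item A function is $C^2$ on a closed set if it extends to a $C^2$ function on
a neighborhood of that set.
\end{itemize}

{\bf MFGOU families.} Let $\cC\subseteq\RR^m$ be closed. Put $\GG=\Z^m$ in the
{\em discrete} case and $\GG=\RR^m$ in the {\em semicontinuous} case. For each
large integer or real $n$, let $\cY=\{\bY_t\}_{t\ge0}$ be a Markov chain on the
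set of {\em states} $\cC\cap\frac1n\GG$, with unique stationary distribution
$\pi=\pi^{(n)}$. Write
\[ \bY_{t+1}=\bY_t+\frac1n\bxi_t, \]
and let $\nu_\yy$ be the law of $\bxi_t$ given $\bY_t=\yy$. The assumptions are
as follows, with $K,\ff,\yy_0,\kappa,\eta,\mu_s$ independent of $n$.
\begin{itemize}
\item[(A1)] Every $\nu_\yy$ is supported in $K\cap\GG$, where $K$ is compact.
\item[(A2)] The mean of $\nu_\yy$ is $-\ff(\yy)/2+O(1/n)$, uniformly on compact
sets. The field $\ff$ is $C^2$ and vanishes at a point $\yy_0\in\cC^\circ$,
where its Jacobian $\cJ$ is symmetric and positive definite.
\item[(A3)] $\TV{\nu_\yy-\nu_{\yy'}}\le Q|\yy-\yy'|$ for all states $\yy,\yy'$
in a ball $B(\yy_0,\kappa)$.
\item[(A4)] There is an $\eta>0$ such that the following holds for all states
$\yy\in B(\yy_0,\kappa)$. In the discrete case, $\nu_\yy$ gives mass at least
$\eta$ to each of $\bz,\pm\ee_1,\ldots,\pm\ee_m$. In the semicontinuous case,
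$\nu_\yy\ge\eta\mu_s$ for a fixed absolutely continuous probability measure
$\mu_s$.
\end{itemize}
Every discrete or semicontinuous MFGOU family in the sense of \cite{J}
satisfies (A1)--(A4). The remaining requirements made there, such as symmetry
of $\mu_s$, will not be used.

\smallskip

Let $\lambda_1$ be the least eigenvalue of $\cJ$, and $\Pi$ the orthogonal
projection onto its eigenspace. The result is \cite[Theorem 1.1]{J}, with the
amendments explained in the two remarks that follow it.

\begin{theorem}\label{thm:main}
Assume {\rm (A1)--(A4)}. Let $V:\cC\to[0,\infty)$ be a $C^2$ function that has
compact sublevel sets, vanishes exactly at $\yy_0$, and satisfies
$\nabla V^\top\ff\ge c\,(V\wedge1)$ for some $c>0$. Fix $\ep\in(0,1)$.
\begin{itemize}
\item[\rm(i)] Suppose that the stationary distributions are tight, in the sense
that $\limsup_n\pi^{(n)}(V>L)\to0$ as $L\to\infty$. Then
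\begin{equation}\label{eq:upper}
\taum(\cY;\ep,\yy)\le\frac1{\lambda_1}n\log n+Q_\ep\,n\,(1+V(\yy))
\end{equation}
for $n\ge n_0$. Here $Q_\ep$ does not depend on $\yy$, and $n_0$ can be chosen
uniformly for $\yy$ in a compact set.
\item[\rm(ii)] Suppose that there are $L_0,c_0>0$ such that, for all large $n$,
\begin{equation}\label{eq:uniform}
\E_\yy[V(\bY_1)]\le V(\yy)-\frac{c_0}{n}\quad\text{whenever }V(\yy)>L_0.
\end{equation}
Then tightness holds, and \eqref{eq:upper} holds with one $n_0$ for all $\yy$.
\item[\rm(iii)] There is an $A<\infty$ such that, for every $\delta>0$, all
states $\yy$ with $|\Pi(\yy-\yy_0)|\ge A|\yy-\yy_0|^2+\delta$ satisfy
\[ \taum(\cY;\ep,\yy)\ge\frac1{\lambda_1}n\log n-Q_{\ep,\delta}\,n. \]
Such states exist if $\delta$ is a small enough constant, so \eqref{eq:upper}
is sharp in the worst case.
\end{itemize}
If $\cC$ is compact, then \eqref{eq:uniform} is vacuous for $L_0=\max V$, and
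therefore
\[ \taum(\cY;\ep)=\frac1{\lambda_1}n\log n+O_\ep(n). \]
In particular, there is cutoff at time $\frac1{\lambda_1}n\log n$.
\end{theorem}

\begin{remark}
In \cite{J}, the bound \eqref{eq:upper} is stated for unbounded $\cC$ with
neither tightness nor \eqref{eq:uniform} as a hypothesis. The proof of
\cite[Lemma 3.5]{J} rests on \eqref{eq:uniform}, but the stated assumptions
give that inequality only on compact sets. Section \ref{subsec:unbounded} shows
that tightness can fail, that it is necessary for \eqref{eq:upper}, and that
$n_0$ in (i) may have to depend on $\yy$.
\end{remark}

\begin{remark}
The lower bound is proved in \cite{J} when $\yy-\yy_0$ is a small fixed
multiple of a $\lambda_1$-eigenvector, and (iii) covers these points. It is
stated there for all $\yy$ with $|\Pi(\yy-\yy_0)|$ bounded away from zero.
Section \ref{subsec:fast} shows that this wider claim is false, so the
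quadratic term in (iii) cannot be dropped.
\end{remark}

The proof in \cite{J} first censors the chain to a small neighborhood of
$\yy_0$. It then bounds the variance and follows the mean by a separate
induction. Coalescence comes from repeated attempts, each of which uses a
return-time estimate, Donsker's theorem, a composite path coupling, and a
hitting estimate for supermartingales.

The present proof replaces all of this by two steps. Take $\yy_0=\bz$. First,
for suitable constants, the function
\[ W(\yy)=|\yy|^2+a_1|\yy|^3+a_2V(\yy)^p \]
contracts in mean by the factor $1-\lambda_1/n$ per step, up to $O(1/n^2)$, on
any prescribed compact set. Hence $\E|\bY_t|^2=O(1/n)$ after time
$\frac1{\lambda_1}n\log n$. Second, this moment bound alone implies mixing in
$O(n)$ further steps. Two copies that use equal increments whenever possible
come within distance $O(\gamma^2/\sqrt n)$, for any fixed $\gamma>0$. The next
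$\gamma^2n$ steps of each copy may be replaced by random walk steps at a cost
of $O(\gamma)$ in total variation. The walk spreads over distance
$\gamma/\sqrt n$, which hides the remaining gap. The lower bound comes from
subtracting a multiple of $W$ from a linear function.

\smallskip

Apart from \cite{J}, the closest work is that of Barbour, Brightwell and Luczak
\cite{BBL}. They prove cutoff, relative to a quasi-equilibrium, for density
dependent jump processes on $\Z^m$. They allow nonsymmetric Jacobians and
identify the cutoff time from general starting points, but their setting is
continuous time with finitely many jump types. The plan of first contracting
the distance and then passing to total variation is also theirs, and in a
general form it is the one-shot coupling of Roberts and Rosenthal \cite{RR}. In
\cite{BBL} it is carried out through a truncated chain and concentration around
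the solution of the limiting differential equation. Neither is needed here. For
small-noise diffusions, see Barrera and Jara \cite{BJ}.

The individual tools are known. Quadratic and exponential drift functions are
standard for such chains; see \cite[Section 2.2]{BLX}. The coupling of
increments is the ``inert coupling'' of \cite{J}. The telescoping sum is the
first step of the parametrix expansion for Markov chains of Konakov and Mammen
\cite{KM}. Lemma \ref{lemma:walk} is a classical estimate, usually derived from
Mineka's coupling; see \cite{Lindvall}, \cite[Proposition 4.6]{BX} and
\cite{MR}. The lower bound is a one-sided form of Wilson's eigenfunction method
\cite{Wilson}, which was extended to approximate eigenfunctions in \cite{J06}.
Our contribution is the choice of $W$ and the observation that second moments
suffice to combine these tools. No result from the cited papers is used in the
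proofs.

\smallskip

Section \ref{sec:prelim} contains notation and the random walk estimate.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section
\ref{sec:examples} gives the examples behind the two remarks, and Section
\ref{sec:discussion} mentions some open questions.

\section{Preliminaries}\label{sec:prelim}

From now on we translate coordinates so that $\yy_0=\bz$. The states then lie
in a translate $\Gamma$ of $\frac1n\GG$. We write
\[ \lambda=\lambda_1,\qquad \theta=1-\frac{\lambda}{2n},\qquad
\Omega_L=\{V\le L\},\qquad P\phi(\yy)=\E_\yy[\phi(\bY_1)]. \]

\subsection{Total variation distance and mixing time}

Let $\TV{\mu-\mu'}=\sup_E|\mu(E)-\mu'(E)|$. A maximal coupling of $\mu$ and
$\mu'$ disagrees with probability $\TV{\mu-\mu'}$. If $g$ varies by at most $w$
on a set that carries both measures, then
$|\int g\,d\mu-\int g\,d\mu'|\le w\TV{\mu-\mu'}$.

The distance $d_\yy(t)=\TV{\Pro_\yy(\bY_t\in\cdot)-\pi}$ is nonincreasing in
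$t$. The mixing times are $\taum(\cY;\ep,\yy)=\inf\{t:d_\yy(t)\le\ep\}$ and
$\taum(\cY;\ep)=\sup_\yy\taum(\cY;\ep,\yy)$.

\subsection{One-step estimates}

Let $\phi$ be a fixed $C^2$ function. By (A1), (A2) and Taylor's formula,
uniformly on compact sets, $\phi$ changes by $O(1/n)$ in one step and
\begin{equation}\label{eq:taylor}
P\phi=\phi-\frac1{2n}\nabla\phi^\top\ff+O(n^{-2}).
\end{equation}
In particular, for every $L<\infty$ and $n\ge n_0(L)$,
\begin{equation}\label{eq:Vdrift}
PV\le V-\frac{c}{4n}\quad\text{on }\{1\le V\le L\}.
\end{equation}
Moreover, for {\em all} states $\yy$ and $\yy'$,
\begin{align}
\Big|\int\xx\,\nu_\yy(d\xx)+\frac12\cJ\yy\Big|
 &\le Q_0\Big(|\yy|^2+\frac1n\Big),\label{eq:mean}\\
\TV{\nu_\yy-\nu_{\yy'}}&\le Q\,(|\yy|+|\yy'|).\label{eq:lip}
\end{align}
In $B(\bz,\kappa)$ these follow from (A2) and (A3). Outside that ball they hold
because increments and total variation distances are bounded.

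\subsection{A smoothing bound for random walk}

Fix a state $\oo$ with $|\oo|\le\sqrt m/n$, and put $\nu=\nu_\oo$. Let $R$ be
the kernel of the random walk on $\Gamma$ with this increment law:
\[ Rg(\yy)=\int g(\yy+\xx/n)\,\nu(d\xx). \]

\begin{lemma}\label{lemma:walk}
For all measurable $g:\Gamma\to[0,1]$, all $k\ge0$ and all
$\yy,\yy'\in\Gamma$,
\[ |R^kg(\yy)-R^kg(\yy')|\le Q\,\frac{1+n|\yy-\yy'|}{\sqrt{k+1}}. \]
\end{lemma}

\begin{proof}
Call $\hh\in\GG$ {\em short} if some measure $\rho$ of mass $\alpha\ge\eta/2$
satisfies both $\rho\le\nu$ and $\rho*\delta_\hh\le\nu$. In the discrete case
the vectors $\pm\ee_j$ are short, with $\rho=\eta\delta_\bz$. In the
semicontinuous case, let $\varphi$ be the density of $\mu_s$, and give $\rho$
the density $\eta\min(\varphi(\xx),\varphi(\xx+\hh))$. Since translation is
continuous in $L^1$, every $\hh$ in a fixed ball about $\bz$ is short. In both
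cases $n(\yy-\yy')$ is a sum of at most $Q(1+n|\yy-\yy'|)$ short vectors. So it
suffices to show, for short $\hh$ and a sum $\bS_k$ of $k$ independent
$\nu$-steps, that
\[ \TV{\cL(\bS_k+\hh)-\cL(\bS_k)}\le(\alpha(k+1))^{-1/2}. \]

Since $\nu\ge\rho*\frac12(\delta_\bz+\delta_\hh)$, a step can be generated as
follows. With probability $\alpha$, draw from $\rho/\alpha$ and add $\bz$ or
$\hh$ according to a fair coin. Otherwise, draw from the normalized remainder
of $\nu$. The number $N$ of coins used is ${\rm Bin}(k,\alpha)$. Given
everything except their outcomes, $\bS_k$ is a constant plus $\hh$ times a
${\rm Bin}(N,\frac12)$ variable. By unimodality, the distance between
${\rm Bin}(N,\frac12)$ and its unit shift equals its largest atom, which is at
most $(N+1)^{-1/2}$. The claim follows from Jensen's inequality and
$\E[(N+1)^{-1}]\le(\alpha(k+1))^{-1}$.
\end{proof}

This is the only use of (A4), and the only place where the discrete and
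semicontinuous cases differ.

\section{The mixing time proofs}\label{sec:proof}

\subsection{A Lyapunov function with the exact rate}

In this subsection $L\ge1$ is fixed, and constants may depend on it.

\begin{lemma}\label{lemma:W}
There are constants $a_1>0$ and $a_2\ge1$, and an integer $p\ge2$, such that
$W(\yy)=|\yy|^2+a_1|\yy|^3+a_2V(\yy)^p$ satisfies
\[ PW\le\Big(1-\frac\lambda n\Big)W+\frac Q{n^2}\quad\text{on }\Omega_{L+1}. \]
\end{lemma}

\begin{proof}
Put $\cD\phi=\nabla\phi^\top\ff-2\lambda\phi$. Since $W$ is $C^2$, it is enough
by \eqref{eq:taylor} to arrange that $\cD W\ge0$ on $\Omega_{L+1}$. On this
compact set, $\yy^\top\ff(\yy)\ge\lambda|\yy|^2-b|\yy|^3$ for some $b>0$, and
$\nabla V^\top\ff\ge cV/(L+1)$. Choose $p\ge2$ with $pc/(L+1)\ge2\lambda+1$.
Then
\[ \cD|\yy|^2\ge-2b|\yy|^3,\qquad
   \cD|\yy|^3\ge\lambda|\yy|^3-3b|\yy|^4,\qquad
   \cD V^p\ge V^p. \]
With $a_1=(2b+1)/\lambda$, this gives
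\[ \cD W\ge|\yy|^3\,(1-3a_1b|\yy|)+a_2V^p. \]
The first term is nonnegative near the origin. On the rest of $\Omega_{L+1}$ it
is bounded and $V$ is bounded away from zero, so a large $a_2$ makes the sum
nonnegative.
\end{proof}

\begin{lemma}\label{lemma:moment}
Let $\zeta$ be the exit time from $\Omega_{L+1}$. For all states
$\yy\in\Omega_L$ and all $t\le n^2$,
\[ \E_\yy|\bY_t|^2\le Q\Big(e^{-\lambda t/n}+\frac1n\Big)
\qquad\text{and}\qquad
\Pro_\yy(\zeta\le t)\le(1+2t)e^{-\sqrt n}. \]
\end{lemma}

\begin{proof}
Let $w_t=\E_\yy[W(\bY_t);\zeta>t]$. Since $W\ge0$, Lemma \ref{lemma:W} gives
$w_{t+1}\le(1-\lambda/n)w_t+Q/n^2$. Hence
\[ \E_\yy[|\bY_t|^2;\zeta>t]\le w_t\le e^{-\lambda t/n}W(\yy)+\frac Qn. \]
If $\cC=\Omega_L$, then $\zeta=\infty$ and the proof is complete.

In general, put $G=e^{\sqrt n(V-L)}$. As $e^x\le1+x+x^2$ for $|x|\le1$, we have
$PG\le(1+\sqrt n(PV-V)+Q/n)\,G$ on $\Omega_{L+1}$. The right side is at most
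$2$ where $V\le L$, and by \eqref{eq:Vdrift} at most $G$ where $V>L$. Thus
$\E_\yy[G(\bY_{t\wedge\zeta})]\le1+2t$, and Markov's inequality gives the
second claim. Finally, $|\bY_t|\le Qn$ for $t\le n^2$, so the event
$\{\zeta\le t\}$ contributes only $O(n^4e^{-\sqrt n})$ to $\E_\yy|\bY_t|^2$.
\end{proof}

\subsection{From second moments to total variation}

\begin{proposition}\label{prop:TV}
For every $H<\infty$ and $\ep>0$ there is a time $T\le Q_{H,\ep}\,n$ with the
following property. If two copies $\cY,\cY'$ of the chain, with arbitrary
initial laws, satisfy
\[ \E|\bY_t|^2\le\frac Hn\quad\text{and}\quad\E|\bY'_t|^2\le\frac Hn
\qquad\text{for }0\le t\le T, \]
then $\TV{\cL(\bY_T)-\cL(\bY'_T)}\le\ep$.
\end{proposition}

\begin{proof}
Let $\gamma\in(0,1)$, to be chosen at the end. The constants $Q$ below may
depend on $H$ but not on $\gamma$. Put
\[ s=\Big\lceil\frac{4n}\lambda\log\frac1\gamma\Big\rceil,\qquad
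k=\lceil\gamma^2n\rceil,\qquad T=s+k, \]
so that $\theta^s\le\gamma^2$. Note that $\E|\bY_t|$ and $\E|\bY'_t|$ are at
most $Q/\sqrt n$ for $t\le T$.

\smallskip

{\bf Contraction.} Start the copies independently. At each step, draw
$(\bxi_t,\bxi'_t)$ from a maximal coupling of $\nu_{\bY_t}$ and
$\nu_{\bY'_t}$. Let $\bD_t=\bY_t-\bY'_t$, and write
\[ \bxi_t-\bxi'_t=-\tfrac12\cJ\bD_t+\rr_t+\bU_t, \]
where $\bU_t$ is $\bxi_t-\bxi'_t$ minus its conditional mean given the past.
By \eqref{eq:mean} and \eqref{eq:lip},
\[ \E|\rr_t|\le\frac Qn,\qquad
\E|\bU_t|^2\le Q\,\Pro(\bxi_t\ne\bxi'_t)\le\frac Q{\sqrt n}. \]
The matrix $M=I-\cJ/(2n)$ has norm $\theta$, and
\[ \bD_s=M^s\bD_0+\frac1n\sum_{t<s}M^{s-1-t}\rr_t
+\frac1n\sum_{t<s}M^{s-1-t}\bU_t. \]
The terms of the last sum are orthogonal in $L^2$, and
$\sum_{j\ge0}\theta^j=2n/\lambda$. Therefore, once $n\ge\gamma^{-8}$,
\begin{equation}\label{eq:close}
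\E|\bD_s|\le Q\big(\theta^sn^{-1/2}+n^{-1}+n^{-3/4}\big)
\le\frac{Q\gamma^2}{\sqrt n}.
\end{equation}

{\bf Smoothing.} Let $g:\Gamma\to[0,1]$ be measurable, and put $g_j=R^jg$. By
Lemma \ref{lemma:walk}, the function $\xx\mapsto g_j(\yy+\xx/n)$ varies by at
most $Q/\sqrt{j+1}$ on $K\cap\GG$. So \eqref{eq:lip} gives, for every state
$\yy$,
\[ |Pg_j(\yy)-g_{j+1}(\yy)|
=\Big|\int g_j(\yy+\xx/n)\,(\nu_\yy-\nu)(d\xx)\Big|
\le Q\,\frac{|\yy|+1/n}{\sqrt{j+1}}. \]
Now replace the last $k$ steps of the chain by steps of the walk, one at a
time:
\begin{align*}
|\E g(\bY_T)-\E g_k(\bY_s)|
&=\Big|\sum_{j<k}\E\big[(Pg_j-g_{j+1})(\bY_{T-1-j})\big]\Big|\\
&\le\frac Q{\sqrt n}\sum_{j<k}\frac1{\sqrt{j+1}}\le Q\gamma.
\end{align*}
The same holds for $\cY'$. By Lemma \ref{lemma:walk} and \eqref{eq:close},
\[ |\E g_k(\bY_s)-\E g_k(\bY'_s)|\le Q\,\frac{1+n\E|\bD_s|}{\gamma\sqrt n}
\le Q\gamma. \]
Adding the three bounds gives $|\E g(\bY_T)-\E g(\bY'_T)|\le Q\gamma$ for all
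$g$. Choose $\gamma$ so that $Q\gamma\le\ep$.
\end{proof}

\subsection{Proof of the mixing time bounds}

{\bf Proof of the upper bound.}
Assume tightness, and choose $L\ge1$ with $\pi(V>L)\le\ep$ for all large $n$.
Let $t_0=\lceil\lambda^{-1}n\log n\rceil$. By Lemma \ref{lemma:moment} there is
an $H$ such that $\E_\xx|\bY_t|^2\le H/n$ for all states $\xx\in\Omega_L$ and
$t_0\le t\le n^2$. Apply Proposition \ref{prop:TV} from time $t_0$ on, and put
$t_1=t_0+T$. At time $t_1$, the laws of the chain started from any two states
of $\Omega_L$ are within distance $\ep$. Averaging one starting state over
$\pi$ gives
\begin{equation}\label{eq:inside}
d_\xx(t_1)\le2\ep\quad\text{for all states }\xx\in\Omega_L,
\qquad t_1=\frac1\lambda n\log n+O_\ep(n).
\end{equation}
For compact $\cC$ we may take $\Omega_L=\cC$, and the upper bound is proved.

For unbounded $\cC$ we add the time needed to reach $\Omega_L$. Let $\yy$ range
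over a compact set, and take $L'>L$ with $V(\yy)\le\ep L'$ on that set. By
\eqref{eq:Vdrift}, with $c_1=c/4$ and $n\ge n_0(L')$,
\[ PV\le V-\frac{c_1}n\quad\text{on }\{L<V\le L'\}. \]
Let $\sigma$ be the first time the chain is outside $\{L<V\le L'\}$. Then
$V(\bY_{t\wedge\sigma})+c_1(t\wedge\sigma)/n$ is a nonnegative
supermartingale, so $\E_\yy\sigma\le nV(\yy)/c_1$ and
$\E_\yy V(\bY_\sigma)\le V(\yy)$. By Markov's inequality, the chain visits
$\Omega_L$ by time $t_2=\lceil nV(\yy)/(c_1\ep)\rceil$ with probability at
least $1-2\ep$. The strong Markov property, \eqref{eq:inside} and the
monotonicity of $d_\xx$ give $d_\yy(t_1+t_2)\le4\ep$. Replacing $\ep$ by
$\ep/4$ proves (i).

Under \eqref{eq:uniform}, the same argument applies to all $\yy$ at once, with
$L\ge L_0$, $L'=\infty$ and $c_1=c_0$. It remains to check tightness. By
\eqref{eq:uniform} and \eqref{eq:taylor},
$PV\le V-(c_0/n)\one_{\{V>L_0\}}+Q/n^2$ at every state. Summing over time,
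\[ \frac1t\sum_{u<t}\Pro_\yy(V(\bY_u)>L_0)
\le1\wedge\Big(\frac{nV(\yy)}{c_0t}+\frac Qn\Big). \]
Integrate against $\pi$ and let $t\to\infty$ to get $\pi(V>L_0)\le Q/n$. This
proves (ii).
\hfill$\Box$

\medskip

\noindent{\bf Proof of the lower bound.}
Take $W$ and $\zeta$ from Lemmas \ref{lemma:W} and \ref{lemma:moment} with
$L=1$, and note that $\{W<1\}\subseteq\Omega_1$. Since $V(\zz)=O(|\zz|^2)$ at
its minimum, there is an $r>0$ such that every $\zz$ with $|\zz|\le r$ lies in
$\cC$ and satisfies $W(\zz)\le2|\zz|^2<1$. For a large constant $H$, we
distinguish the chain from $\pi$ by the set
\[ E=\{\zz:H/\sqrt n\le|\zz|\le r\}. \]
The constants $Q$ below do not depend on $H$.

By Lemma \ref{lemma:W}, at every state,
\[ P(W\wedge1)\le(W\wedge1)-\frac\lambda nW\one_{\{W<1\}}+\frac Q{n^2}. \]
Integrating against $\pi$ gives $\int_{\{W<1\}}W\,d\pi\le Q/n$. Hence
$\pi(E)\le Q/H^2$.

Now put $a=2Q_0/\lambda$ and $A=\max(2a,1/r)$, and let $\yy$ be a state with
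$|\Pi\yy|\ge A|\yy|^2+\delta$. Choose a unit $\lambda$-eigenvector $\vv$ of
$\cJ$ with $\vv^\top\yy=|\Pi\yy|$, and define
\[ \psi(\zz)=\vv^\top\zz-aW(\zz). \]
The condition on $\yy$ forces $|\yy|\le1/A\le r$. Thus $\yy\in\Omega_1$ and
$\psi(\yy)\ge\delta$. By \eqref{eq:mean}, Lemma \ref{lemma:W} and
$|\zz|^2\le W(\zz)$, on $\Omega_2$ we have
\[ P\psi(\zz)\ge\theta\,\vv^\top\zz-\frac{Q_0}nW(\zz)
-a\Big(\theta-\frac\lambda{2n}\Big)W(\zz)-\frac Q{n^2}
=\theta\psi(\zz)-\frac Q{n^2}. \]
Start the chain at $\yy$ and iterate this inequality. On $\{\zeta>t\}$,
\[ |\bY_t|\ge\psi(\bY_t)\ge\theta^t\delta-\frac Qn+X_t, \]
where
\[ X_t=\sum_{u<t}\theta^{t-1-u}\one_{\{\zeta>u\}}
\big(\psi(\bY_{u+1})-P\psi(\bY_u)\big). \]
This is a geometrically weighted sum of martingale differences of size
$O(1/n)$, so $\E X_t^2\le Q/n$.

Let $t$ be the largest integer with $\theta^t\delta\ge3H/\sqrt n$. Then
$t=\lambda^{-1}n\log n-O_{H,\delta}(n)$. We have $\bY_t\in E$ unless
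$|X_t|>H/\sqrt n$, or $\zeta\le t$, or $|\bY_t|>r$. The first event has
probability at most $Q/H^2$. The other two have probability $o(1)$ by Lemma
\ref{lemma:moment}. Hence
\[ d_\yy(t)\ge1-\frac Q{H^2}-o(1), \]
which exceeds $\ep$ when $H$ is large.

Finally, for any unit $\lambda$-eigenvector $\vv$, a state nearest to
$\vv/(2A)$ satisfies the condition on $\yy$ with $\delta=1/(8A)$. This proves
(iii).
\hfill$\Box$

\section{Examples}\label{sec:examples}

This section is not needed for the proof. It shows that the differences between
Theorem \ref{thm:main} and the statement in \cite{J} are forced. The examples
are discrete MFGOU families, indexed by integers $n$, that satisfy the
hypotheses of \cite[Theorem 1.1]{J}.

\subsection{Unbounded state spaces}\label{subsec:unbounded}

Tightness is necessary for the upper bound. Indeed, if \eqref{eq:upper} holds
at $\yy=\oo$ for every $\ep$, then $d_\oo(\lfloor n^2\rfloor)\to0$. Lemma
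\ref{lemma:moment} with $L=1$ then gives $\pi^{(n)}(V>2)\to0$.

To see that tightness can fail, take $\cC=\RR$, $f(y)=\frac12\tanh y$ and
$V(y)=y^2$. Let $I_n$ be either $[n,4n]$ or $[n,n+1]$. Put $f_n=-\frac12$ on
$I_n$ and $f_n=f$ elsewhere, and let
\[ \nu_y(0)=\frac12,\qquad\nu_y(\pm1)=\frac{1\mp f_n(y)}4. \]
On any compact set $f_n=f$ for large $n$, so (A2) holds. The chain is a
positive recurrent birth-and-death chain, with
\[ \frac{\pi(y+1/n)}{\pi(y)}=\frac{1-f_n(y)}{1+f_n(y+1/n)}
\in\Big[\frac13,3\Big]. \]
This ratio equals $3$ within $I_n$. On $\{|y|\ge1\}\setminus I_n$, each step
away from the origin at least halves $\pi$.

If $I_n=[n,4n]$, then $\pi(y)\le3^{2n^2-3n^2}\pi(4n)$ for $|y|\le n$, so
$\pi([-n,n])\to0$. Started at $0$, the chain stays in $[-n,n]$ for $n^2$ steps.
Hence $\taum(\cY;\ep,0)>n^2$, and \eqref{eq:upper} fails.

If $I_n=[n,n+1]$, the factor $3^{O(n)}$ gained across $I_n$ is outweighed by
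the factor $2^{-n^2+O(n)}$ incurred before it. So $\pi([-2,2])\to1$ and
tightness holds. However, stationarity gives
$\Pro_{n+1}(Y_t=n)\le\pi(n)/\pi(n+1)=3^{-n}$ for every $t$. Started at $n+1$,
the chain therefore stays above $n$ for $2^n$ steps with probability tending to
one. Thus $\taum(\cY;\ep,n+1)>2^n$, while the right side of \eqref{eq:upper} is
$O(n^3)$. So the threshold $n_0$ in (i) cannot be independent of $\yy$.

\subsection{Fast starting points}\label{subsec:fast}

Take $\cC=[-4,4]\times[-1,1]$, $\lambda=1/20$ and
$\ff(\yy)=\lambda\,(y_1+3y_2^2,\,2y_2)$. Let
\[ \nu_\yy(\pm\ee_j)=\frac1{10}(1-|\yy|)_++\frac12(\mp f_j(\yy))_+,
\qquad j=1,2, \]
and put the remaining mass, which is at least $3/8$, at $\bz$. The mean of
$\nu_\yy$ is $-\ff(\yy)/2$, and $\cJ={\rm diag}(\lambda,2\lambda)$. The chain
stays in $\cC$ and can reach $\bz$ from every state, so $\pi$ is unique.

Let $V_1=(y_1-y_2^2)^2$ and $V_2=y_2^2$. Direct calculation gives
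$\nabla V_j^\top\ff=2j\lambda V_j$. Hence $V=V_1+V_2$ is a Lyapunov function as
required, and $|\yy|^2\le3V$ on $\cC$. By \eqref{eq:taylor},
\[ PV_j\le\Big(1-\frac{j\lambda}n\Big)V_j+\frac Q{n^2},\qquad j=1,2. \]
It follows that $\int V\,d\pi\le Q/n$. From $\yy=(1,1)$, where $V_1=0$, it also
follows that $\E_\yy V(\bY_t)\le e^{-2\lambda t/n}+Q/n$. Apply Proposition
\ref{prop:TV} to this chain and a stationary copy, from time
$\lceil n\log n/(2\lambda)\rceil$ on. The result is
\[ \taum(\cY;\ep,\yy)\le\frac1{2\lambda_1}n\log n+O_\ep(n). \]
The chain thus mixes from $\yy$ in at most half the worst-case time, to leading
order, although $|\Pi\yy|=1$.

\section{Discussion and open problems}\label{sec:discussion}

Several applications in \cite{J} have a Jacobian that becomes symmetric only
after a linear change of coordinates. They are covered too, since Lemma
\ref{lemma:walk} is unaffected when $\Z^m$ and the vectors $\ee_j$ are replaced
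by their images. For a general stable Jacobian, Proposition \ref{prop:TV} needs
only that the powers of $M$ decay exponentially on the time scale $n$. Lemma
\ref{lemma:W} is more delicate, because Jordan blocks rule out decay at the
exact spectral rate. It would be interesting to have an equally short argument
for that case, which is treated for lattice jump processes in \cite{BBL}.

The proof also says nothing about the shape of $d_\yy(t)$ inside the cutoff
window. The smoothing step compares $\bY_T$ with an earlier state plus
independent noise of size $\gamma/\sqrt n$. It may therefore help to upgrade an
Ornstein--Uhlenbeck limit theorem to a limit profile in total variation, a task
that is done by a local coupling in \cite{GP}.

\end{document}
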